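\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{latexsym,amsmath,amsthm,amsfonts}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\sigS}{\mathcal{S}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\sd}{\, \triangle \,}

\begin{document}

\title{Uniform Convergence of VC Classes under Hypermixing \\
and Logarithmic Sobolev Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that under hypermixing sampling, relative frequencies converge
uniformly over every VC class at the same rate as under independent
sampling. In particular, for a reversible Markov process with
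logarithmic Sobolev constant $\rho$ and a class of dimension $d$, the
error at large times $T$ is at most of order $\sqrt{d/\rho T}$,
whatever the state space, and the uniform central limit theorem holds.
Such processes need not be absolutely regular. The logarithmic Sobolev
inequality is the exact threshold: no weaker Orlicz--Sobolev inequality
yields any rate at all.
\end{abstract}

\newpage

\section{Introduction}

Let $\mu$ be a probability measure on a measurable space $(\X,\sigS)$,
and let $\C \subseteq \sigS$ be a countable family of sets. The
VC-dimension of $\C$ is the largest size of a finite set
$D \subseteq \X$ all of whose subsets have the form $C \cap D$ with
$C \in \C$. If it is finite, $\C$ is called a Vapnik-Chervonenkis (VC)
class. Given random variables $X_1, X_2, \ldots$, each with
distribution $\mu$, define the discrepancy
\[
\Delta_n(\C) \ = \ \sup_{C \in \C}
\left| \frac{1}{n} \sum_{t=1}^n I_C(X_t) - \mu(C) \right| .
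\]
In what follows $d \geq 1$ is an integer, and $K$ denotes an absolute
constant whose value may change from line to line.

If the $X_t$ are independent and $\C$ has dimension at most $d$, then
$\E \Delta_n(\C) \leq K \sqrt{d/n}$ ({\it c.f.}\ \cite{VC71,VaaWel96}).
Adams and Nobel \cite{AdNob10} proved that $\Delta_n(\C) \to 0$ for every
stationary ergodic process, and in \cite{AdNob12} they traced this to
the fact that VC classes have finite bracketing numbers. That approach
gives no rate. Indeed, van Handel \cite{vH13} showed that the bracketing
numbers of a class of dimension two can grow arbitrarily fast. This
leaves the question of how much dependence the quantitative theory of
Vapnik and Chervonenkis can tolerate.

Rates and central limit theorems valid for all VC classes are known
when the sample can be coupled with independent blocks, that is, under
absolute regularity or regeneration
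\cite{Lev88,Yu94,ArcYu94,Rio98,KarVid02}. Learning bounds under
conditions of Dobrushin type are given in \cite{DDDJ19}. General results
for weaker mixing coefficients, from \cite{AndPol94} to the recent
papers \cite{DebMuk24,SchSte24}, assume bounds on bracketing numbers and
so do not cover all VC classes. Absolute regularity fails for the
simplest infinite dimensional Markov processes, and in finite dimensions
coupling costs a mixing time that grows with the dimension. The standard
dimension-free substitute for a mixing time is hypercontractivity. We
show that it suffices.

\subsection{Principal Result}

For $\ell \geq 1$ let $p(\ell)$ be the least $p \in [1,\infty]$ such that
\be
\label{holder}
\E ( Z_1 \cdots Z_r ) \ \leq \ \| Z_1 \|_p \cdots \| Z_r \|_p
\ee
whenever $J_1, \ldots, J_r$ are finite intervals of positive integers
with $\min J_{i+1} - \max J_i \geq \ell$, and $Z_i$ is a bounded
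non-negative function of $(X_t : t \in J_i)$. For an independent
sequence $p(1) = 1$. We call the sequence {\em hypermixing} if
$p(\ell) \to 1$ as $\ell \to \infty$. This is the first of the two
conditions in the definition of Chiyonobu and Kusuoka
\cite{ChiKus88,DeuStr89}; the second is not needed here.

\vskip.2in

\begin{thm}
\label{Main}
Let $X_1, X_2, \ldots$ be a hypermixing sequence with $X_t \sim \mu$,
and let $\C$ be a countable class of VC-dimension at most $d$. Define
\[
\tau = \min \{ \ell : p(\ell) \leq 2 \}
\ \ \mbox{ and } \ \
L = \min \Big\{ \ell : \frac{1}{p(\ell)} \geq 1 - \frac{1}{8d} \Big\} .
\]
Then for every $n \geq 1$,
\be
\label{global}
\E \Delta_n(\C) \ \leq \
K \left( \sqrt{\frac{\tau d}{n}} \, + \, \frac{L \, d^4 \log (2d)}{n} \right) .
\ee
If in addition $\mu(C) \leq \delta$ for all $C \in \C$, where
$0 < \delta \leq 1$, then
\be
\label{local}
\E \Delta_n(\C) \ \leq \
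K \left( \sqrt{\frac{\tau d \, \delta \log(2/\delta)}{n}} \, + \,
\frac{\tau d \log(2n/\delta) + L \, d^4 \log (2d)}{n} \right) .
\ee
\end{thm}

\vskip.2in

The theorem requires neither stationarity nor a rate of convergence for
$p(\ell)$, and the bounds do not involve the space $\X$, the
cardinality of $\C$, or its bracketing numbers. The leading term of
(\ref{global}) cannot be improved, as one sees by repeating each term of
an independent sequence $\tau$ times. We do not know the best power of
$d$ in the second term.

Section \ref{Cors} treats Markov processes, the sharpness of the
hypothesis, the central limit theorem and uniform mixing. Theorem
\ref{Main} is proved in Section \ref{PfMain}.

\section{Corollaries of Theorem \ref{Main}}
\label{Cors}

\subsection{Logarithmic Sobolev Inequalities}

Hypercontractive Markov chains are hypermixing. This is well known
\cite{ChiKus88,DeuStr89}, and we include the proof in order to record
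the exponent. Write $\| P \|_{a \to b}$ for the norm of an operator
from $L^a(\mu)$ to $L^b(\mu)$, and $a' = a/(a-1)$.

\begin{lem}
\label{Markov}
Let $X_1, X_2, \ldots$ be a stationary Markov chain with transition
operator $P$. If $1 < a < 2$ and $\| P^\ell \|_{a \to a'} \leq 1$, then
$p(\ell) \leq a/(2-a)$.
\end{lem}

\noindent
{\bf Proof:}
Let $p = a/(2-a)$, so that $1/a = 1/p + 1/a'$. In the setting of
(\ref{holder}) let $U_i$ and $V_i$ be the first and last variables
indexed by $J_i$, and put $g_i(U_i) = \E(Z_i \c{}dots Z_r \mid U_i)$ for
$i \leq r$ and $g_{r+1} = 1$. By the Markov property,
$g_i(U_i) = \E( Z_i \, (P^m g_{i+1})(V_i) \mid U_i)$ for some
$m \geq \ell$. The inequalities of Jensen and H\"older give
\[
\| g_i \|_a \ \leq \ \| Z_i \|_p \, \| P^m g_{i+1} \|_{a'}
\ \leq \ \| Z_i \|_p \, \| g_{i+1} \|_a ,
\]
and (\ref{holder}) follows by iteration.

\vskip.15in

Now let $(X_t)_{t \geq 0}$ be a measurable, stationary, reversible Markov
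process with marginal $\mu$, strongly continuous semigroup $P_t$ and
Dirichlet form $\En$. It satisfies a logarithmic Sobolev inequality with
constant $\rho > 0$ if
\be
\label{lsi}
\int f^2 \log \frac{f^2}{\| f \|_2^2} \, d\mu
\ \leq \ \frac{2}{\rho} \, \En(f,f)
\ee
for every $f$ in the domain of $\En$. By the theorem of Gross
\cite{Gross75} (see also \cite[Section 6.1]{DeuStr89}), (\ref{lsi})
implies that
\be
\label{gross}
\| P_t \|_{a \to b} \leq 1 \ \mbox{ whenever } \
0 < a - 1 \leq b - 1 \leq e^{2 \rho t} (a-1) .
\ee
It also implies that $\| P_t f \|_2 \leq e^{-\rho t} \| f \|_2$ when $f$
has mean zero. In continuous time, define
\[
\overline{\Delta}_T(\C) \ = \ \sup_{C \in \C}
\left| \frac{1}{T} \int_0^T I_C(X_t) \, dt - \mu(C) \right| .
\]

\begin{thm}
\label{LSI}
If (\ref{lsi}) holds and $\C$ is a countable class of VC-dimension at
most $d$, then for every $T > 0$,
\[
\E \overline{\Delta}_T(\C) \ \leq \
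K \left( \sqrt{\frac{d}{\rho T}} \, + \, \frac{d^4 \log^2 (2d)}{\rho T} \right) .
\]
\end{thm}

\noindent
{\bf Proof:}
We may assume that $\rho T \geq 4$. Let $n = \lfloor \rho T/2 \rfloor$
and $s = T/n \geq 2/\rho$. For $0 \leq u < s$ consider the chain
$X_u, X_{u+s}, X_{u+2s}, \ldots$. By (\ref{gross}), Lemma \ref{Markov}
applies to it with $a = 1 + e^{-2\ell}$, and gives
$p(\ell) \leq \coth \ell$. Thus $\tau = 1$ and $L \leq K \log (2d)$.
Since $\overline{\Delta}_T(\C)$ is at most the average over $u$ of the
discrepancies $\Delta_n(\C)$ of these chains, the result follows from
(\ref{global}).

\vskip.15in

Theorem \ref{LSI} applies to Langevin diffusions with uniformly convex
potential in any dimension, to the infinite dimensional
Ornstein--Uhlenbeck process \cite{Gross75,BGL14}, and to the stochastic
Ising model on an infinite lattice at high temperature \cite{StrZeg92}.

\vskip.1in

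\noindent
{\bf Remark:}
Reversibility is not essential. Suppose that a stationary Markov chain
satisfies $\| P^s \|_{2 \to 4} \leq 1$. Interpolation with $L^1$ and
$L^\infty$ gives $\| P^{2ks} \|_{a \to a'} \leq 1$ for
$1/a' = \frac12 (2/3)^k$. By Lemma \ref{Markov}, Theorem \ref{Main} then
holds with $\tau \leq 4s$ and $L \leq K s \log(2d)$.

\vskip.1in

\noindent
{\bf Remark:}
If $0 \leq f \leq 1$, then $f = \int_0^1 I_{\{f > u\}} \, du$. The bounds
in (\ref{global}) and Theorem \ref{LSI} therefore hold for any countable
class of such functions whose level sets at each fixed height have
dimension at most $d$. This covers bounded VC major and VC graph
classes.

\subsection{The Exact Threshold}

Let $\Phi : [0,\infty) \to [0,\infty)$ be convex and strictly increasing
with $\Phi(0) = 0$, and let
$\| g \|_\Phi = \inf \{ \lambda > 0 : \int \Phi(|g|/\lambda) \, d\mu \leq 1 \}$.
Consider the Orlicz--Sobolev inequality
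\be
\label{os}
\| (f - \mu(f))^2 \|_\Phi \ \leq \ \En(f,f) \ \mbox{ for all } f .
\ee
For $\Phi(x) = x$ this says that the spectral gap is at least one. For
$\Phi(x) = x \log(1+x)$ it is equivalent to (\ref{lsi}) up to absolute
constants, by \cite[Proposition 4.1]{BobGot99}. Let $R_\Phi(d,T)$ be the
supremum of $\E \overline{\Delta}_T(\C)$ over all stationary reversible
processes with finite state space that satisfy (\ref{os}), and over all
classes $\C$ of VC-dimension at most $d$.

\begin{thm}
\label{Threshold}
If $\liminf_{x \to \infty} \Phi(x)/(x \log x) > 0$, then
$R_\Phi(d,T) = O(T^{-1/2})$ for every $d$. Otherwise $R_\Phi(2,T) = 1$
for every $T > 0$.
\end{thm}

\noindent
{\bf Proof:}
In the first case the norm associated with $x \log(1+x)$ is at most a
constant multiple of $\| \cdot \|_\Phi$ on every probability space. Thus
(\ref{os}) implies (\ref{lsi}) with $\rho$ depending only on $\Phi$, and
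Theorem \ref{LSI} applies.

In the second case the non-decreasing function $F(x) = \Phi(x)/x$ is
$o(\log x)$ along a sequence $x \to \infty$. Fix $T$ and a prime
$m \equiv 1 \pmod 4$. For large $x$ in the sequence, choose a prime
$q \equiv 1 \pmod 4$ between $x^{1/4}$ and $x^{1/3}$, and put
$R = \log_m q$. By \cite{LPS88} there is a connected $(m+1)$-regular
graph with $N$ vertices, where $q(q^2-1)/2 \leq N \leq q^3$, that has
girth at least $2R$ and second eigenvalue at most $2\sqrt{m}$.

Let $(X_t)$ be stationary simple random walk on this graph with jump
rate $4A$, where $A = \max(1,F(x)) = o(R)$. Its spectral gap is at least
$A$. Every non-zero $g \geq 0$ satisfies
$g \leq N \| g \|_1 \leq x \| g \|_1$, so that
\[
\int \Phi \Big( \frac{g}{A \| g \|_1} \Big) \, d\mu
\ \leq \ \frac{F(x)}{A} \ \leq \ 1 .
\]
Hence $\| g \|_\Phi \leq A \| g \|_1$, and (\ref{os}) holds.

Let $\C$ consist of the vertex sets of paths with fewer than $R$ edges.
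Two vertices are joined by at most one such path. If three vertices lie
on a member of $\C$, then every member containing the outer two contains
the middle one. Thus $\C$ has dimension at most two.

Lift the walk to the $(m+1)$-regular tree, and fix $t \in [0,T]$. Given
the walk up to time $t$, its position at time $T$ is equally likely to
lie in each of the $m+1$ branches at its position at time $t$. Therefore,
with probability at least $m/(m+1)$, the position at time $t$ lies on
the segment joining the positions at times $0$ and $T$. This segment
projects to a member of $\C$ unless the walk makes at least $R$ jumps.
It follows that
\[
\E \overline{\Delta}_T(\C) \ \geq \
\frac{m}{m+1} - \frac{4AT}{R} - \frac{R+1}{N} .
\]
Let $x \to \infty$ and then $m \to \infty$.

\vskip.15in

Theorem \ref{Threshold} is a statement about inequalities. An individual
process may of course obey a uniform law without satisfying (\ref{lsi}).

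\subsection{Uniform Central Limit Theorems}

Define $G_n(C) = n^{-1/2} \sum_{t=1}^n (I_C(X_t) - \mu(C))$ and, in
continuous time,
$\overline{G}_T(C) = T^{-1/2} \int_0^T (I_C(X_t) - \mu(C)) \, dt$.

\begin{cor}
\label{CLT}
Let $\C$ be a countable VC class.
\begin{enumerate}
\item[(i)] If $X_1, X_2, \ldots$ is stationary and hypermixing, and the
covariances of $G_n$ converge, then $G_n$ converges weakly in
$\ell^\infty(\C)$ to a tight Gaussian process.
\item[(ii)] If (\ref{lsi}) holds, then $\overline{G}_T$ converges weakly in
$\ell^\infty(\C)$ to a tight Gaussian process.
\end{enumerate}
\end{cor}

\noindent
{\bf Proof:}
The differences $C \setminus C'$ of members of $\C$ form a VC class, of
dimension at most $d$, say. Applying (\ref{local}) to those of measure at
most $\delta$ gives
\[
\limsup_{n \to \infty} \ \E \sup_{\mu(C \triangle C') \leq \delta}
| G_n(C) - G_n(C') | \ \leq \ K \sqrt{\tau d \, \delta \log(2/\delta)} .
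\]
Averaging as in the proof of Theorem \ref{LSI} gives the same bound for
$\overline{G}_T$, with $1/\rho$ in place of $\tau$. As $\C$ is totally
bounded in $L^1(\mu)$, it remains to check convergence of the finite
dimensional distributions \cite[Section 1.5]{VaaWel96}. In case (ii) this
follows from the spectral gap \cite{KipVar86}.

In case (i), applying (\ref{holder}) to two events and their complements
shows that the sequence is strongly mixing. Let $S_n$ be the centered
partial sum of a bounded function. On each residue class modulo $\tau$,
(\ref{holder}) and Hoeffding's lemma give a sub-Gaussian bound, so
$S_n^2/n$ is uniformly integrable. For stationary strongly mixing
sequences this implies asymptotic normality of $S_n/\sqrt{n}$ whenever
its variance has a positive limit \cite{Den86}. The case of limit zero is
trivial.

\vskip.15in

\noindent
{\bf Example:}
Under absolute regularity, every class that obeys the uniform law for
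independent samples obeys it for the dependent process \cite{NobDem93}.
No such transfer principle underlies the results above. Let $\mu$ be the
uniform measure on $\{0,1\}^{\mathbb{N}}$, and let each coordinate be
replaced by a fair bit at rate one, independently of the others. Then
(\ref{lsi}) holds with $\rho = 1$ \cite{Gross75}. The points $X_0$ and
$X_t$ agree in a limiting fraction $(1+e^{-t})/2$ of their coordinates,
so the process is not absolutely regular.

Call two points $n$-close if they agree in a fraction at least
$1/2 + e^{-n}/4$ of their first $N_n$ coordinates. Take $N_n \geq 2n$ so
large that $X_1, \ldots, X_n$ are pairwise $n$-close with probability at
least $1/2$, while two independent points are $n$-close with probability
at most $2^{-n}$. Let $\C_n$ consist of the unions of at most $n$
pairwise $n$-close cylinders of length $N_n$, and let
$\C = \bigcup_n \C_n$. Members of $\C_n$ have measure at most $2^{-n}$,
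so for this process $\Delta_n(\C) \geq 1 - 2^{-n}$ with probability at
least $1/2$. On the other hand, if $\mu_m$ is the empirical measure of
$m$ independent points, then counting close pairs gives
\[
\E \sup_{n > k} \, \max_{C \in \C_n} \mu_m(C)^2 \ \leq \ 1/m + 2^{-k} .
\]
As each $\C_n$ is finite, $\C$ obeys the uniform law for independent
samples.

\subsection{Uniform Mixing}

It was shown in \cite{AdNob12} that strong mixing of a transformation is
uniform over VC classes. Under (\ref{lsi}) one has a quantitative
statement in which the set may even depend on the starting point. Its
proof needs only the approximations of Section \ref{Reduce}.

\begin{prop}
\label{UMix}
If (\ref{lsi}) holds and $\C$ is a countable class of VC-dimension at
most $d$, then
\[
\int \sup_{C \in \C} | P_t I_C - \mu(C) | \, d\mu
\ \leq \ K \sqrt{d} \, e^{-\rho t} .
\]
\end{prop}

\noindent
{\bf Proof:}
Let $q = 8d$ and define $t_0$ by $e^{2 \rho t_0} = q-1$. We may assume
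that $t \geq t_0$ and that $\C$ is finite. By (\ref{gross}),
\[
\| P_t f - \mu(f) \|_q \ \leq \ \| P_{t-t_0} f - \mu(f) \|_2
\ \leq \ \sqrt{q} \, e^{-\rho t} \, \| f \|_2 .
\]
Write $I_C$ as $I_{\pi_0 C}$ plus the sum of the increments
$I_{\pi_{j+1} C} - I_{\pi_j C}$. Bounding each maximum by an $\ell^q$-norm
and using (\ref{nets}), we find that the integral is at most
\[
\sqrt{q} \, e^{-\rho t} \Big( 64^{1/8} +
\sum_{j \geq 0} (32/\delta_j^2)^{1/8} \, \delta_j^{1/2} \Big)
\ \leq \ K \sqrt{d} \, e^{-\rho t} .
\]

\section{Proof of Theorem \ref{Main}}
\label{PfMain}

\subsection{Packings and Monotone Blocks}

The VC property enters only through the following theorem of Haussler
\cite{Hau95}, whose bound $e(d+1)(2e/\delta)^d$ we have simplified. It
will be applied both to $\mu$ and to an empirical measure.

\begin{lem}
\label{Pack}
Let $\C$ have VC-dimension at most $d$, let $\nu$ be a probability
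measure, and let $0 < \delta \leq 1$. A sub-family of $\C$ in which
$\nu(C \sd C') > \delta$ for all distinct $C, C'$ has at most
$(32/\delta)^d$ members.
\end{lem}

The next lemma is a block version of the Erd\H{o}s--Szekeres theorem,
proved by the labelling argument of Seidenberg \cite{Sei59}. See
\cite{SukZen22} for related results. For sets of integers, write $H < H'$
if $\max H < \min H'$.

\begin{lem}
\label{Blocks}
Let $G_1, \ldots, G_M$ be finite sets of integers, each with at least
$2kh$ elements. If $M > k^2$, then there are indices
$i_1 < \cdots < i_k$ and $h$-element sets $H_u \subseteq G_{i_u}$ such
that either $H_1 < \cdots < H_k$ or $H_1 > \cdots > H_k$.
\end{lem}

\noindent
{\bf Proof:}
A chain is a sequence of $h$-element sets, increasing in the order $<$,
each taken from one of the $G_i$. Call it rising if the indices $i$
strictly increase, and falling if they strictly decrease. Suppose that
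there is no chain of length $k$ of either kind. Let $\alpha_i(t)$ be the
greatest length of a rising chain contained in $(-\infty,t]$ that uses
only indices less than $i$. Let $\beta_i(t)$ be the greatest length of a
falling chain contained in $(-\infty,t]$ that uses only indices greater
than $i$.

Both functions are non-decreasing in $t$, with values in
$\{0,\ldots,k-1\}$. The integers therefore split into at most $2k-1$
intervals on which both are constant, and one of these intervals contains
$h+1$ elements of $G_i$. Let $e_i$ be the largest of these elements, and
label $i$ with the pair $(\alpha_i(e_i), \beta_i(e_i))$. The value of
each function is already attained by a chain ending no later than the
first of the $h+1$ elements, and that chain can be extended by the
remaining $h$.

Now let $i < i'$. If $e_i \leq e_{i'}$, the extended rising chain shows
that $\alpha_{i'}(e_{i'}) > \alpha_i(e_i)$. If $e_i > e_{i'}$, the extended
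falling chain shows that $\beta_i(e_i) > \beta_{i'}(e_{i'})$. The labels
are thus distinct, and $M \leq k^2$.

\subsection{Reduction to the Fine Levels}
\label{Reduce}

By monotone convergence we may assume that $\C$ is finite. Keeping one
set from each $\mu$-equivalence class, we may also assume that
$\mu(C \sd C') > 0$ for distinct $C, C' \in \C$.

For $j \geq 0$ let $\delta_j = 2^{-2^j}$, and let $\C_j$ be a maximal
sub-family of $\C$ whose members are at $\mu$-distance greater than
$\delta_j$ from one another. For all large $j$ we have $\C_j = \C$, and
for these $j$ we put $\pi_j C = C$. For smaller $j$, proceeding downwards,
let $\pi_j C$ be the first member of $\C_j$, in a fixed ordering of $\C$,
that is within distance $\delta_j$ of $\pi_{j+1} C$. Then
\be
\label{nested}
\pi_j C = \pi_j C' \ \mbox{ implies } \ \pi_i C = \pi_i C'
\ \mbox{ for all } i \leq j .
\ee
Call $D_j(C) = \pi_{j+1} C \sd \pi_j C$ the {\em link} of $C$ at level
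$j$, and let $\D_j$ be the family of these links. By Lemma \ref{Pack},
\be
\label{nets}
|\C_j| \leq (32/\delta_j)^d , \ \ \
|\D_j| \leq |\C_{j+1}| \leq (32/\delta_j^2)^d , \ \ \
\mu(D_j(C)) \leq \delta_j .
\ee
The levels up to about $\log_2 n$ can be handled by ordinary chaining.
Each later level may still contribute on the order of $d$ sample points,
and the number of later levels is unbounded. The substance of the proof
is the following bound on their total contribution.

\begin{thm}
\label{Fine}
Let $Y_1, \ldots, Y_m$ have distribution $\mu$, where $m \leq n$, and
suppose that they satisfy (\ref{holder}) for all disjoint intervals, with
$1/p = 1 - 1/(8d)$. If $2^b \geq 32 n$, then with probability at least
$1 - 1/n$,
\[
\max_{C \in \C} \, | \{ t : Y_t \in C \sd \pi_b C \} |
\ \leq \ K d^4 \log(2d) .
\]
\end{thm}

\noindent
{\bf Proof of Theorem \ref{Main}:}
Assume first that $\tau = 1$, and write
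$S(f) = \sum_{t=1}^n (f(X_t) - \mu(f))$. If $|f| \leq 1$ and $f$ vanishes
outside a set of measure $\eta$, then (\ref{holder}) gives, for
$\lambda > 0$,
\[
\E e^{\lambda S(f)} \ \leq \
\big( \E e^{2\lambda (f(X_1) - \mu(f))} \big)^{n/2}
\ \leq \ \exp \big( n \eta \, (e^{2\lambda} - 1 - 2\lambda) / 2 \big) .
\]
For a family of at most $N$ such functions it follows that
\[
\E \max_f |S(f)| \ \leq \
\frac{\log (2N) + n \eta \, (e^{2\lambda} - 1 - 2\lambda)/2}{\lambda} .
\]
Optimizing over $\lambda \leq 1/2$ yields
\be
\label{bern}
\E \max_f |S(f)| \ \leq \
K \big( \sqrt{n \eta \log (2N)} + \log (2N) \big) .
\ee
If $\eta < 1$ and $\eta \leq n^{-2}$, the choice $e^{2\lambda} = \eta^{-1/2}$
yields
\be
\label{pois}
\E \max_f |S(f)| \ \leq \ K \, \frac{\log (2N)}{\log (1/\eta)} .
\ee

Suppose that $\mu(C) \leq \delta$ for all $C \in \C$. Let $a$ be the least
level with $\delta_a \leq \delta$, so that $2^a \leq K \log(2/\delta)$, and
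let $b \geq a$ be least with $2^b \geq 32 n$. Write
\[
I_C \ = \ I_{\pi_a C} \, + \,
\sum_{a \leq j < b} ( I_{\pi_{j+1} C} - I_{\pi_j C} ) \, + \,
( I_C - I_{\pi_b C} ) ,
\]
and consider the contribution of each term to $\E \max_C |S(I_C)|$.
By (\ref{nets}) and (\ref{bern}), the first contributes at most
$K ( \sqrt{n \delta d 2^a} + d 2^a )$. A level $j$ with
$\delta_j > n^{-2}$ contributes at most
$K ( \sqrt{n \delta_j d 2^j} + d 2^j )$. By (\ref{pois}), each of the other
levels $j < b$ contributes at most $K d$, and there are at most
$K \log(2n)$ of them. Since
$\sum_{j \geq a} \sqrt{\delta_j 2^j} \leq K \sqrt{\delta_a 2^a}$, these
terms together contribute at most
\[
K \big( \sqrt{n d \, \delta \log(2/\delta)} + d \log(2n/\delta) \big) .
\]
For the last term, note that
$n \mu(C \sd \pi_b C) \leq 2 n \delta_b \leq 1$. Splitting the sample into
residue classes modulo $L$ and applying Theorem \ref{Fine} to each class
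bounds its contribution by $K L d^4 \log(2d)$.

This proves (\ref{local}) when $\tau = 1$. Inequality (\ref{global})
follows on taking $\delta = 1$, since
$d \log(2n) \leq K d n^{1/4} \leq K(\sqrt{dn} + d^{3/2})$.

For general $\tau$, split the sample into residue classes modulo $\tau$.
Each is a hypermixing sequence whose parameters are $1$ and at most
$\lceil L/\tau \rceil \leq 2L/\tau$. Their sizes $n_i$ satisfy
$\sum_i \sqrt{n_i} \leq \sqrt{\tau n}$, and adding the bounds for the
unnormalized sums completes the proof.

\subsection{Splicing}

\noindent
{\bf Remark:}
The proof of Theorem \ref{Fine} has two parts. We first show that a set
can be made to agree approximately with one of its approximations on the
sample points before a given time, while its behavior after that time is
left unchanged. If a set differed from $\pi_b C$ at many sample points,
repeated splicing at different times and levels would then produce more
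well separated sets than Lemma \ref{Pack} allows.

\vskip.1in

Let $w = \lceil \log_2 (8d) \rceil$. The {\em trace} of a set $A$ is
$\mathrm{tr}(A) = \{ t \leq m : Y_t \in A \}$. By a {\em segment} we mean
an initial or final interval of $\{1,\ldots,m\}$, possibly empty.

\begin{lem}
\label{Splice}
Under the assumptions of Theorem \ref{Fine}, the following statements
hold simultaneously with probability at least $1 - 1/n$.
\begin{enumerate}
\item[(i)] $|\mathrm{tr}(D)| < 4d$ for every $j \geq b$ and $D \in \D_j$.
\item[(ii)] For every $C \in \C$, every $j \geq b$ and every segment $J$,
there is a set $C' \in \C$ such that $\pi_j C' = \pi_j C$, the traces of
$C'$ and $C$ agree on $J$, and outside $J$ the traces of $C'$ and
$\pi_j C$ differ in fewer than $4dw$ places.
\end{enumerate}
\end{lem}

\noindent
{\bf Proof:}
For $j \geq b$ we have $\delta_j \leq 2^{-32n}$, so (\ref{nets}) gives
$|\C_j| \leq \delta_j^{-2d}$ and $|\D_j| \leq \delta_j^{-3d}$. Note also that
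$1/p \geq 7/8$. By (\ref{holder}), a given set of $4d$ indices is contained
in the trace of a given $D \in \D_j$ with probability at most
$\delta_j^{7d/2}$. Hence (i) fails with probability at most
\be
\label{fail1}
\sum_{j \geq b} 2^n \, \delta_j^{-3d} \, \delta_j^{7d/2}
\ \leq \ 2^{n+1} \, 2^{-16n} .
\ee

Now fix a level $j \geq b$, a set $Q \in \C_j$, a segment $J$ and a subset
$W \subseteq J$. Let $C^* = C^*(j,Q,J,W)$ be the first member of $\C$ for
which $\pi_j C^* = Q$ and $\mathrm{tr}(C^*) \cap J = W$. If there is none,
let $C^*$ be the first member of $\C$. The point of this choice is that
$C^*$ depends only on $(Y_t : t \in J)$. For $t \notin J$ and $i \geq b$,
inequality (\ref{holder}) applied to the intervals $J$ and $\{t\}$,
followed by H\"older's inequality for sums, gives
\begin{eqnarray*}
\pr \big( Y_t \in D_i(C^*) \big)
& \leq &
\sum_{D \in \D_i} \pr \big( D_i(C^*) = D \big)^{1/p} \, \delta_i^{1/p} \\
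& \leq &
|\D_i|^{1 - 1/p} \, \delta_i^{1/p}
\ \leq \ \delta_i^{-3/8} \, \delta_i^{7/8} \ = \ \delta_i^{1/2} .
\end{eqnarray*}
If $i \geq j + w$, then $2^{i-j} \geq 8d$, and the number of choices of $Q$
is at most $\delta_j^{-2d} \leq \delta_i^{-1/4}$. There are at most
$2^{n+2}$ pairs $(J,W)$, at most $n$ indices $t$, and for given $i$ at most
$i$ levels $j$. Therefore, outside an event of probability at most
\be
\label{fail2}
n \, 2^{n+2} \sum_{i \geq b} i \, \delta_i^{1/4}
\ \leq \ n \, 2^{n+2} \, 2^{-4n} \sum_{i \geq 5} i \, \delta_i^{1/8}
\ \leq \ 2 n \, 8^{-n} ,
\ee
we have
\be
\label{miss}
Y_t \notin D_i \big( C^*(j,Q,J,W) \big)
\ \mbox{ for all } j, Q, J, W, \mbox{ all } t \notin J
\mbox{ and all } i \geq j + w .
\ee
The sum of the bounds in (\ref{fail1}) and (\ref{fail2}) is less than $1/n$.

Suppose that (i) and (\ref{miss}) hold. Given $C$, $j$ and $J$, let
\[
C' \ = \ C^* \big( j, \, \pi_j C, \, J, \, \mathrm{tr}(C) \cap J \big) .
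\]
The set $C$ itself meets the two requirements in the definition of $C^*$,
so $C'$ meets them as well. If $t \notin J$ and
$Y_t \in C' \sd \pi_j C'$, then $Y_t$ belongs to a link $D_i(C')$ with
$i \geq j$. By (\ref{miss}) we must have $i < j + w$, and by (i) there are
fewer than $4dw$ such indices $t$. This proves (ii).

\vskip.2in

\noindent
{\bf Proof of Theorem \ref{Fine}:}
Fix an outcome for which the conclusions of Lemma \ref{Splice} hold, and
fix $C \in \C$. Put
\[
k = 45 d, \ \ \ h = 16 d w, \ \ \ F_j = \mathrm{tr}(\pi_j C) .
\]
Then $|F_j \sd F_{j+1}| < 4d$ for $j \geq b$, and $F_j = \mathrm{tr}(C)$ for
large $j$.

\vskip.1in

\noindent
{\bf Selection of levels.}
Let $j_0 = b$. Given $j_{i-1}$, let $j_i$ be the first level $j > j_{i-1}$
for which $|F_j \sd F_{j_{i-1}}| \geq 2kh$, and stop if there is none.
Suppose that the procedure yields $j_0 < \cdots < j_M$. The sets
$G_i = F_{j_i} \sd F_{j_{i-1}}$ have between $2kh$ and $2kh + 4d$ elements,
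and $|F_{j_M} \sd \mathrm{tr}(C)| < 2kh$. Consequently
\[
| F_b \sd \mathrm{tr}(C) | \ \leq \ (M+1)(2kh + 4d) ,
\]
and the theorem will follow if we show that $M \leq k^2$.

Suppose to the contrary that $M > k^2$, and let $i_1 < \cdots < i_k$ and
$H_u \subseteq G_{i_u}$ be given by Lemma \ref{Blocks}. Since Lemma
\ref{Splice} is symmetric under reversal of time, we may assume that
$H_1 < \cdots < H_k$.

\vskip.1in

\noindent
{\bf Construction of separated sets.}
Fix $\sigma \in \{0,1\}^k$, and let $\theta_u = j_{i_u - \sigma_u}$. Thus
$\theta_u$ is one of the two levels used to define $G_{i_u}$, and
$b \leq \theta_1 \leq \cdots \leq \theta_k$. We construct sets
$B_k, B_{k-1}, \ldots, B_1 \in \C$, in this order, such that
\be
\label{keep}
\pi_{\theta_u} B_u \ = \ \pi_{\theta_u} C .
\ee
Let $B_{k+1} = C$. Given $B_{u+1}$, we have
$\pi_{\theta_u} B_{u+1} = \pi_{\theta_u} C$: this is trivial when $u = k$,
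and otherwise follows from (\ref{nested}) and (\ref{keep}) for $u+1$. Let
$B_u$ be the set obtained by applying Lemma \ref{Splice}(ii) to $B_{u+1}$,
at level $\theta_u$, with the segment $\{ t \leq m : t > \max H_u \}$. Then
(\ref{keep}) holds. Moreover, the trace of $B_u$ agrees with that of
$B_{u+1}$ on $H_{u+1}, \ldots, H_k$, and on $H_u$ it differs from
$F_{\theta_u}$ in fewer than $4dw = h/4$ places.

Let $C_\sigma = B_1$. The trace on $H_u$ is not changed after step $u$, so
\be
\label{pattern}
| ( \mathrm{tr}(C_\sigma) \sd F_{\theta_u} ) \cap H_u | \ < \ h/4
\ \ \mbox{ for } u = 1, \ldots, k .
\ee

\vskip.1in

\noindent
{\bf Conclusion.}
The two possible values of $F_{\theta_u}$ differ at every element of $H_u$.
By (\ref{pattern}), if $\sigma_u \neq \sigma'_u$ then the traces of
$C_\sigma$ and $C_{\sigma'}$ differ at more than $h/2$ elements of $H_u$.
Let $\nu$ be the empirical measure of the $kh$ points $Y_t$ with
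$t \in H_1 \cup \cdots \cup H_k$. Then
$\nu(C_\sigma \sd C_{\sigma'}) > 1/8$ whenever $\sigma$ and $\sigma'$ differ
in at least $k/4$ coordinates.

By Hoeffding's inequality, a Hamming ball of radius $k/4$ contains at most
$2^k e^{-k/8}$ points. A greedy choice therefore gives at least $e^{k/8}$
vectors $\sigma$ at mutual distance at least $k/4$. Lemma \ref{Pack}, applied
to $\nu$, now shows that
\[
e^{45 d / 8} \ \leq \ 256^d .
\]
This is false, since $\log 256 < 5.6 < 45/8$. Hence $M \leq k^2$, and the
proof is complete.

\end{document}
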